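\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\title{Estimate of the free energy difference from non-overlapping,
non-Gaussian work fluctuations: optimal statistics and models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\d{\,\mathrm{d}}
\def\f{\mathrm{f}}
\def\b{\mathrm{b}}
\def\eps{\varepsilon}
\def\Wd{\langle W_{\mathrm{diss}}\rangle}

\begin{document}
\maketitle

\begin{abstract}
We study the estimate of a free energy difference $\Delta F$ when the driving
is so strong that the forward and backward work distributions do not overlap.
The standard estimators based on the Jarzynski equality (JE) and the Crooks
relation (CR) then need a number $N$ of realizations which is exponential in
the dissipated work, and half the difference of the mean works is in general
correct only for Gaussian fluctuations. We assume that the generating function
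of the work has no zeros in a complex neighbourhood of the segment joining the
two processes, and that the second derivative of its logarithm is bounded there
by $\Lambda$. The Gaussian formula is then the first term of an exact and
geometrically convergent series, from which additive noise cancels. A
truncation of this series gives $\Delta F$ within $k_BT$ with
$\ln N\sim(\ln\Lambda)^2/\ln(1/\rho)$, where $\rho$ is a conformal invariant of
the neighbourhood. We prove that no estimator does better, the constant
included. Finally, we derive the assumption for anharmonic Langevin oscillators
without a dynamical phase transition, with $\Lambda$ proportional to the
dissipated work in units of $k_BT$.
\end{abstract}

\section{Introduction}

Many measurements on molecules and small mechanical devices aim at the free
energy difference $\Delta F$ between two equilibrium states $A$ and $B$, but
have to be performed too quickly for the system to remain at equilibrium. The
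Jarzynski equality (JE) \cite{jarzynski} and the Crooks relation (CR)
\cite{crooks} express $\Delta F$ through the probability distribution function
(pdf) of the work $W$, whatever the speed of the process. Douarche, Ciliberto
and Petrosyan \cite{dcp} verified both relations on a torsion pendulum and on
its linear Langevin model. They also observed that the forward and backward pdfs
move apart as the driving grows, until the values of $W$ on which the JE and CR
depend are no longer sampled. For Gaussian fluctuations they proposed to use
half the difference of the mean works, which needs no overlap and tolerates
environmental noise. They left the nonlinear, non-Gaussian case open.

The statistical obstacle has since been made quantitative. The exponential
average needs a number $N$ of realizations which is exponential in the
dissipated work of the reverse process \cite{rare,chatterjee}. Its bias can be
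modeled \cite{palassini}, and optimal bounds are known for one-directional
sampling under divergence constraints \cite{block}. With both directions,
Bennett's estimator \cite{bennett} is asymptotically efficient as $N\to\infty$
\cite{shirts}. For this estimator an $N$ of the order of the inverse overlap is
sufficient and, in the worst case, necessary \cite{micaletto}, which is again
exponential. A recent method avoids the overlap by inferring the entropy
production from trajectories, but it gives only bounds when some degrees of
freedom are hidden \cite{manikandan}.

Closer to our approach, Hummer and Szabo \cite{hummerszabo} and Hummer
\cite{hummer} corrected the Gaussian formula with higher cumulants of the two
processes, and truncated cumulant series have been used against the overlap
problem in lattice calculations \cite{endres}. A formula of fixed order, however,
has an error which in general grows in proportion to the dissipation. The
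question is therefore how many values of the work are really needed to obtain
$\Delta F$ within $k_BT$, and whether this number has to be exponential.

In this paper we answer this question for work distributions whose generating
function is free of complex zeros near the relevant segment. The optimal $\ln N$
grows only as the \emph{square of the logarithm} of the dissipation, and we
determine its prefactor. The estimator uses the values of the work and no model
of the dynamics, and it keeps the insensitivity to noise of the method of
Ref.\,\cite{dcp}. Several of our tools are borrowed. Conformal resummation is
classical \cite{zinn}. The use of a zero-free region to compute a logarithm from
logarithmically many Taylor coefficients is Barvinok's \cite{barvinok}; there
the coefficients are computed, whereas here they must be measured. The balance
between truncation and noise is familiar from analytic extrapolation
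\cite{demanet}, and our lower bound uses Le Cam's two-point method
\cite{tsybakov} with matched moments. To our knowledge the law for $N$, its
optimality and its derivation for the Langevin dynamics are new.

Section 2 introduces the generating functions and states the result. The
estimator is constructed in section 3, and its optimality is proved in
section 4. Section 5 derives our assumption from the Langevin equation.
Section 6 examines the limits of the method and concludes.

\section{The Jarzynski equality and the Crooks relation}

\subsection{The generating functions}

A system with Hamiltonian $H_\lambda$, initially at equilibrium at inverse
temperature $\beta=1/k_BT$, is driven from $A$ to $B$ by a parameter
$\lambda(t)$. The work is $W=\int\dot\lambda\,\partial_\lambda H_\lambda\d t$.
The backward process starts from equilibrium in $B$ and follows the reversed
protocol. We set $w=\beta W$ and $f=\beta\Delta F$, so that the CR reads
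\begin{equation}
  \mathrm{P}_\b(-w)=e^{f-w}\,\mathrm{P}_\f(w).
  \label{CR}
\end{equation}
Let $Z(s)=\langle e^{-sw}\rangle_\f$ and $K=\ln Z$, and let $Z_\b$ and $K_\b$ be
their backward counterparts. The cumulants are $\kappa_n^\f=(-1)^nK^{(n)}(0)$
and $\kappa_n^\b=(-1)^nK_\b^{(n)}(0)$. Eq.\,(\ref{CR}) is equivalent to
\begin{equation}
  K_\b(s)=K(1-s)+f,
  \label{sym}
\end{equation}
and $s=0$ gives the JE, $f=-K(1)$. Thus typical forward realizations probe $K$
near $s=0$, and typical backward ones probe it near $s=1$, up to the unknown
constant $f$. The dissipated work and the overlap satisfy
\begin{gather}
  \beta\Wd=\kappa_1^\f-f=\int_0^1(1-s)K''(s)\d s, \label{diss}\\
  \int\sqrt{\mathrm{P}_\f(w)\mathrm{P}_\b(-w)}\d w=e^{K(1/2)-K(1)/2}
  \le\exp\Bigl(-\tfrac18\min_{[0,1]}K''\Bigr). \label{overlap}
\end{gather}

\subsection{The Gaussian case}

It is convenient to introduce $D(s)=K_\b(s)-K(s)$. By Eq.\,(\ref{sym}),
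$D(1/2)=f$, and Taylor's formula gives
\begin{equation}
  f=\frac{\kappa_1^\f-\kappa_1^\b}{2}
    +\int_0^{1/2}\bigl(\tfrac12-s\bigr)D''(s)\d s,
  \qquad D''(s)=K''(1-s)-K''(s).
  \label{taylor}
\end{equation}
For a Gaussian pdf $K''$ is the constant $2\beta\Wd$. The integral vanishes and
one recovers the Gaussian formula of Ref.\,\cite{dcp}. In general the integral is
not small. If the stiffness of $\ell$ harmonic oscillators is suddenly doubled,
then $Z=(1+s)^{-\ell/2}$ and $f=(\ell/2)\ln2$, whereas the first term of
Eq.\,(\ref{taylor}) is $3\ell/8$.

\subsection{The zero-free case}

Let $\Omega$ be a bounded convex open set of the complex plane which contains
$[0,1]$ and is invariant under $s\to\bar s$ and $s\to1-s$. It may be very thin.
We denote by $\mathcal P(\Omega,\Lambda)$ the class of forward work
distributions for which $Z$ converges absolutely in $\Omega$ and
\begin{equation}
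  Z(s)\ne0,\qquad|K''(s)|\le\Lambda\qquad\text{for all }s\in\Omega.
  \label{class}
\end{equation}
The backward distribution is fixed by Eq.\,(\ref{CR}) and belongs to the same
class. Eq.\,(\ref{class}) is the Lee--Yang condition for the absence of a phase
transition between the two processes. It does not require $K''$ to be nearly
constant, and it allows a dissipation as large as $\Lambda/2$ and an overlap as
small as $e^{-\Lambda/8}$.

Let $z(s)$ be the conformal map of $\Omega$ onto the unit disc with $z(1/2)=0$
and $z'(1/2)<0$. By uniqueness of this map, $z(1-s)=-z(s)$, and $z$ is real and
decreasing on the real axis. We define
\begin{equation}
  a=z(0)\in(0,1),\qquad\rho=a^2.
\end{equation}
For the disc $|s-1/2|<R$ one has $z=(1/2-s)/R$ and $\rho=1/(4R^2)$.

Fix $\Omega$ and a probability of failure $\delta\in(0,1/2)$. Let
$N^*(\Lambda,\eps)$ be the smallest $N$ for which some estimator, given $N$
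forward and $N$ backward independent values of the work, returns $f$ within
$\eps$ with probability at least $1-\delta$ for every distribution in
$\mathcal P(\Omega,\Lambda)$. Our main result is the following.

\medskip\noindent
\emph{For every $\alpha>0$, as $\Lambda\to\infty$ and uniformly for
$\Lambda^{-\alpha}\le\eps\le1$,}
\begin{equation}
  \boxed{\;\ln N^*(\Lambda,\eps)=\bigl(1+o(1)\bigr)\,
  \frac{\ln\Lambda\;\ln(\Lambda/\eps)}{\ln(1/\rho)}\;}
  \label{main}
\end{equation}
The upper bound is proved in section 3 and the lower bound in section 4.

\section{Estimate of $\Delta F$ from the work cumulants}

\subsection{An exact series}

The Taylor series of $D''$ at $s=0$ need not converge on $[0,1/2]$. We expand
instead in the variable
\begin{equation}
  u(s)=\frac{\rho-z(s)^2}{1-\rho\,z(s)^2}.
  \label{u}
\end{equation}
It satisfies $|u|<1$ in $\Omega$, has simple zeros at $s=0$ and $s=1$, and
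increases from $0$ to $\rho$ on $[0,1/2]$.

By Eqs.\,(\ref{taylor}) and (\ref{class}), $D''$ is an odd holomorphic function
of $z$ in the unit disc, bounded by $2\Lambda$. By Schwarz's lemma $D''/z$ has
the same bound. Being even, it is a holomorphic function of $z^2$, and hence of
$u$, in the unit disc. Cauchy's inequality then gives
\begin{equation}
  D''(s)=z(s)\sum_{k\ge2}d_k\,u(s)^{k-2},\qquad|d_k|\le2\Lambda.
  \label{dk}
\end{equation}
Since $D^{(n)}(0)=(-1)^n(\kappa_n^\b-\kappa_n^\f)$, matching the powers of $s$
expresses $d_k$ as a linear combination of the differences
$\kappa_n^\f-\kappa_n^\b$ with $2\le n\le k$. The coefficients depend only on
$\Omega$. We insert Eq.\,(\ref{dk}) in Eq.\,(\ref{taylor}) and define
\begin{equation}
  f_m=\frac{\kappa_1^\f-\kappa_1^\b}{2}+\sum_{k=2}^md_kJ_k,\qquad
  J_k=\int_0^{1/2}\bigl(\tfrac12-s\bigr)z\,u^{k-2}\d s.
  \label{fm}
\end{equation}
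As $0\le J_k\le a\rho^{k-2}/8$, we obtain
\begin{equation}
  |f-f_m|\le\frac{\Lambda\,\rho^{m-1/2}}{4(1-\rho)}.
  \label{bias}
\end{equation}
The first approximation $f_1$ is the Gaussian formula. When $\Omega$ is a disc,
$f_2=f_1-(\kappa_2^\f-\kappa_2^\b)/12$, which is Hummer's formula \cite{hummer}.
Eq.\,(\ref{bias}) shows that the order needed grows only as $\ln\Lambda$.

\subsection{Noise and accuracy of the measurements}

Suppose that one records $y=w+\xi$, where the error $\xi$ is independent of $w$
and has the same law in both directions. This law may be unknown, non-Gaussian
and biased. Cumulants of independent variables add, so $\xi$ cancels from every
difference $\kappa_n^\f-\kappa_n^\b$ and hence from $f_m$. No calibration is
required (see Refs.\,\cite{maragakis,garcia} for noise corrections to the JE and
CR themselves).

Our estimator $\hat f_m$ is Eq.\,(\ref{fm}) evaluated with the cumulants of the
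empirical distributions of $N$ forward and $N$ backward values of $y$. Let
$\sigma\ge1$ be a width such that, in both directions, $x=y-\langle y\rangle$
satisfies $\langle e^{|x|/\sigma}\rangle\le2$. We now show the following bound.

\medskip\noindent
\emph{There is a constant $c$, depending only on $\Omega$, such that for all
$m\ge1$ and $N\ge32/\delta$, with probability at least $1-\delta$,}
\begin{equation}
  |\hat f_m-f|\le\frac{\Lambda\,\rho^{m-1/2}}{4(1-\rho)}
  +\frac{(c\,\sigma)^m}{\sqrt{N\delta}}.
  \label{error}
\end{equation}

Consider one direction. Let $\zeta(s)=\langle e^{-sx}\rangle$, let $\hat\zeta$
be the corresponding sample average, and set $r=1/(4\sigma)$. The definition of
$\sigma$ gives $\sum_{n\ge1}\langle|x|^n\rangle/(n!\,\sigma^n)\le1$. Therefore
$|\zeta-1|\le1/4$ for $|s|\le r$. Moreover the $n$th sample moment of $x$ has a
standard deviation at most $\sigma^n\sqrt{(2n)!/N}\le(2\sigma)^nn!/\sqrt N$.
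Summing the Taylor series with Minkowski's inequality, we get
\begin{equation}
  \Bigl\langle\sup_{|s|\le r}|\hat\zeta-\zeta|^2\Bigr\rangle^{1/2}
  \le\frac1{\sqrt N}\sum_{n\ge1}(2r\sigma)^n=\frac1{\sqrt N}.
\end{equation}
By Chebyshev's inequality, with probability at least $1-\delta$ the supremum is
at most $\sqrt{2/(N\delta)}\le1/4$ in both directions. Then $\zeta$ and
$\hat\zeta$ lie within $1/2$ of $1$, where the logarithm has Lipschitz constant
$2$. The empirical version of $D$ differs from $D$, near $s=0$, by
$E=\ln(\hat\zeta_\b/\zeta_\b)-\ln(\hat\zeta_\f/\zeta_\f)$. This function is
holomorphic for $|s|\le r$ and bounded there by $e_0=6/\sqrt{N\delta}$. Hence
\begin{equation}
  |E'(0)|\le4\sigma e_0,\qquad
  |E''(s)|\le128\,\sigma^2e_0\quad\text{for }|s|\le r/2.
\end{equation}
Since $u'(0)\ne0$ and $z(0)=a$, there is $c_1\in(0,1]$, depending only on
$\Omega$, such that the local inverse of $u$ maps the disc $|u|\le c_1/\sigma$
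into the region $|s|\le r/2$, $|z|\ge a/2$. Cauchy's inequality on this disc
bounds the error on $d_k$ by $(256\,\sigma^2e_0/a)(\sigma/c_1)^{k-2}$. With
$J_k\le a/8$ we find
\begin{equation}
  |\hat f_m-f_m|\le2\sigma e_0+32\,e_0\sum_{k=2}^m(\sigma/c_1)^k
  \le\frac{192\,m\,(\sigma/c_1)^m}{\sqrt{N\delta}}.
\end{equation}
Together with Eq.\,(\ref{bias}), this proves Eq.\,(\ref{error}) with
$c=192/c_1$.

\subsection{The number of realizations}

Let $r_0\le1$ be such that the closed disc $|s|\le r_0$ lies in $\Omega$, and let
$\Lambda\ge2$. Without noise, Eq.\,(\ref{class}) gives
$\langle e^{s|x|}\rangle\le2e^{\Lambda s^2/2}$ for $0\le s\le r_0$. At
$s=r_0/\sqrt\Lambda$ this is less than $4$, so by the Cauchy--Schwarz inequality
we may take $\sigma=2\sqrt\Lambda/r_0$. A noise of width $O(\sqrt\Lambda)$, in the
same sense, changes only the prefactor of $\sigma$.

We choose the smallest $m$ for which the first term of Eq.\,(\ref{error}) is at
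most $\eps/2$, that is $m=\ln(\Lambda/\eps)/\ln(1/\rho)+O(1)$. It is then enough
that $N\delta\ge\max\{32,\,4(c\sigma)^{2m}/\eps^2\}$. Consequently, for all
$\eps\le1$,
\begin{equation}
  \ln N^*\le\frac{\ln\Lambda\;\ln(\Lambda/\eps)}{\ln(1/\rho)}
  +O\bigl(\ln(\Lambda/\eps)\bigr),
  \label{upper}
\end{equation}
which is the upper bound in Eq.\,(\ref{main}). The two logarithms have a simple
origin: about $\ln(\Lambda/\eps)/\ln(1/\rho)$ cumulants are needed, and each
additional order multiplies $N$ by a factor of order $\Lambda$.

\section{Optimality of the estimate}

We construct two distributions in $\mathcal P(\Omega,\Lambda)$ whose free
energies differ by more than $2\eps$, but which cannot be told apart from their
samples. The first is the centered Gaussian with $Z_0(s)=e^{\Lambda s^2/4}$. The
second is a perturbation of it, and the main difficulty is to keep its pdf
positive. Constants in this section do not depend on $\Lambda$, $\eps$ or $m$.

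\subsection{The perturbed generating function}

Fix $0<q'<q<\rho$. Dilate $\Omega$ about $1/2$ by a factor slightly larger than
$1$, and let $\tilde u$ be the function (\ref{u}) of the dilated domain. It
vanishes at $0$ and $1$, its modulus is less than $1$ on $\overline\Omega$, and
$\tilde u(1/2)>q$ if the dilation is small enough. By Runge's theorem
$\tilde u/[s(1-s)]$ is a uniform limit of polynomials on $\overline\Omega$, and
by symmetry these can be taken real. We thus obtain a real polynomial $G$ and a
bounded convex neighbourhood $\Omega'$ of $\overline\Omega$ with
\begin{equation}
  G(0)=G(1)=0,\qquad G(1/2)>q,\qquad\sup_{\Omega'}|G|<1.
\end{equation}
Let $m$ be the largest even integer not exceeding $\ln(\Lambda/\eps)/\ln(1/q')$.
In the range of Eq.\,(\ref{main}), $m$ lies between two positive multiples of
$\ln\Lambda$. We define
\begin{equation}
  h(s)=\int_0^sG(s')^m\d s',\qquad\Pi=1+h+h^2,\qquad
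  Z_1(s)=e^{\Lambda s^2/4}\,\Pi(s)^n,
  \label{Z1}
\end{equation}
where $n=\lfloor\Lambda/(32d^5)\rfloor$ and $d=O(m)$ is the degree of $h$. The
polynomial $h$ is increasing on the real axis. For large $\Lambda$ we have
$|h|\le1/4$, and hence $|\Pi-1|\le5/16$, in $\Omega'$. Since $G>q$ on an interval
around $1/2$, we also have $h(1)\ge c_2q^m$ with $c_2>0$.

\subsection{Positivity and free energy}

We first locate the zeros of $\Pi$. Let $x$ be real and $\mu=\max(1,|h(x)|)$. By
monotonicity, $|h|\le\mu$ on the smallest interval containing $0$, $1$ and $x$.
Markov's inequality states that $\max|p'|\le2d^2\max|p|$ for a polynomial $p$ of
degree at most $d$ on an interval of length at least $1$. Iterating it gives
$|h^{(k)}(x)|\le(2d^2)^k\mu$, so that
\begin{equation}
  |h(x+iy)-h(x)|\le(e^{1/2}-1)\,\mu<\tfrac{\sqrt3}{2}\,\mu
  \qquad\text{for }|y|\le\frac1{4d^2}.
\end{equation}
At a zero of $\Pi$ one has $h=e^{\pm2\pi i/3}$, while
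$|h(x)-e^{\pm2\pi i/3}|^2=1+h(x)+h(x)^2\ge3\mu^2/4$. Therefore $\Pi$ is a
positive multiple of a product of $d$ factors $(s-x_j)^2+y_j^2$ with $x_j$ real
and $y_j>1/(4d^2)$.

If $g_v$ is the centered Gaussian pdf of variance $v$, then
\begin{equation}
  e^{vs^2/2}\bigl[(s-x_j)^2+y_j^2\bigr]
  =\int e^{-sw}g_v(w)
  \Bigl[\Bigl(\frac wv+x_j\Bigr)^2+y_j^2-\frac1v\Bigr]\d w.
\end{equation}
For $v=\Lambda/(2nd)\ge16d^4$ the bracket on the right is positive. Now $Z_1$ is
a positive multiple of a product of $nd$ such functions, and $Z_1(0)=1$. It is
thus the generating function of a positive pdf $\mathrm P_1$, obtained by
convolution.

The function $Z_1$ has no zeros in $\Omega'$, and $(\ln\Pi)''$ is bounded in
$\Omega$ by Cauchy's inequality. Hence $(\ln Z_1)''=\Lambda/2+O(\Lambda/d^5)$ in
$\Omega$, and $\mathrm P_1$ belongs to $\mathcal P(\Omega,\Lambda)$ for large
$\Lambda$. The two free energies differ by
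\begin{equation}
  n\ln\Pi(1)\ge\frac{c_3\,\Lambda\,q^m}{m^5}
  \ge\frac{c_3\,\eps}{m^5}\Bigl(\frac\Lambda\eps\Bigr)^{1-\ln q/\ln q'}>2\eps
  \label{gap}
\end{equation}
for large $\Lambda$, because $\ln q/\ln q'<1$.

Both distributions have a mechanical realization. A pendulum with potential
$-k_BT\ln\mathrm P_j(-\beta M_m\theta)$, submitted to a sudden step $M_m$ of the
torque, receives the work $W=-M_m\theta$, and $\beta W$ has the pdf
$\mathrm P_j$.

\subsection{The statistical distance}

In the forward direction the ratio of the two generating functions is
$\Psi(s)=\Pi(s)^n$. In the backward direction, by Eq.\,(\ref{sym}), it is
$\Psi(s)=[\Pi(1-s)/\Pi(1)]^n$. In both cases the reference pdf $g$ is a Gaussian
of variance $\Lambda/2$, and $\Psi=\sum_k\Psi_ks^k$ is a polynomial of degree
$2nd$ with $\Psi_0=1$. The perturbed pdf is $\sum_k\Psi_kg^{(k)}$, so the
orthogonality of the Hermite polynomials gives
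\begin{equation}
  \chi^2:=\int\frac1g\Bigl(\sum_{k\ge1}\Psi_kg^{(k)}\Bigr)^2\d w
  =\sum_{k=1}^{2nd}k!\,\Psi_k^2\Bigl(\frac2\Lambda\Bigr)^k.
\end{equation}
The functions $\Pi(s)-1$ and $\Pi(1-s)/\Pi(1)-1$ vanish to order at least $m$ at
$s=0$, so $\Psi_k=0$ for $1\le k<m$. They are bounded by $1$ for $|s|\le r_0$, so
Schwarz's lemma bounds them by $1/n$ for $|s|\le r_0n^{-1/m}$. As $m$ is of order
$\ln\Lambda$, this radius exceeds a constant $R_0>0$. Thus $|\Psi|\le e$ for
$|s|\le R_0$, and $|\Psi_k|\le eR_0^{-k}$. For $k\le2nd$ the successive ratios of
the sequence $k!\,(2/(\Lambda R_0^2))^k$ are at most $1/(8d^4R_0^2)$, which is less
than $1/2$ for large $\Lambda$. Hence, in both directions,
\begin{equation}
  \chi^2\le\chi_0^2:=2e^2\,m!\Bigl(\frac{2}{\Lambda R_0^2}\Bigr)^m.
\end{equation}

The quantity $1+\chi^2$ is multiplicative over independent samples, and the total
variation distance is at most $\frac12\sqrt{\chi^2}$. The two laws of the full
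data set are therefore within $\frac12(e^{2N\chi_0^2}-1)^{1/2}$ of each other. By
Eq.\,(\ref{gap}), an estimator of accuracy $\eps$ distinguishes them with error
probabilities at most $\delta$, which requires a distance of at least
$1-2\delta$. It follows that $N\chi_0^2$ is bounded below by a positive constant,
and
\begin{equation}
  \ln N^*\ge m\bigl[\ln\Lambda-\ln m-O(1)\bigr]
  =\bigl(1+o(1)\bigr)\frac{\ln\Lambda\;\ln(\Lambda/\eps)}{\ln(1/q')}.
\end{equation}
Since $q'$ can be taken arbitrarily close to $\rho$, this completes the proof of
Eq.\,(\ref{main}).

\subsection{The forward process alone}

If only noiseless forward values are available, Eq.\,(\ref{main}) holds with
$\rho$ replaced by $\rho_1=2a/(1+a^2)$. Indeed $u_1=(a-z)/(1-az)$ maps $\Omega$
conformally onto the unit disc and increases from $0$ to $\rho_1$ on $[0,1]$. The
coefficients of $K''$ in powers of $u_1$ are bounded by $\Lambda$. Inserting this
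series in Eq.\,(\ref{diss}) and keeping the cumulants up to order $m$ leaves an
error $O(\Lambda\rho_1^m)$. The statistical error is bounded as in section 3.2,
without the division by $z$. For the lower bound one takes $q<\rho_1$ and lets $G$
approximate the function $u_1$ of the dilated domain, with $G(0)=0$ and $G(1)>q$.
The condition $G(1)=0$ served only for the backward samples, and the rest of the
argument is unchanged.

As $\rho_1>\sqrt\rho$, the optimal $N$ with both directions is asymptotically
smaller than the square root of the optimal $N$ with one.

\section{The zero-free domain and the Langevin equation}

We now check Eq.\,(\ref{class}) on mechanical models. In this section $\Omega$ is
an output of the calculation.

\subsection{The harmonic oscillator}

Consider any number of oscillators with linear Langevin dynamics, whose
stiffnesses and applied torques both depend on time. The work is a quadratic
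functional of a Gaussian process. After diagonalization,
$w=\langle w\rangle+\sum_j[\lambda_j(X_j^2-1)+\mu_jX_j]$, where the $X_j$ are
independent standard Gaussian variables. Gaussian integration gives
\begin{equation}
  K''(s)=\sum_j\left[\frac{2\lambda_j^2}{(1+2\lambda_js)^2}
  +\frac{\mu_j^2}{(1+2\lambda_js)^3}\right].
\end{equation}
Suppose that $Z$ is finite on the interval $(-2s_1,1+2s_1)$ for some $s_1>0$, so
that every $1+2\lambda_js$ is positive there. In the strip
$-s_1<\mathrm{Re}\,s<1+s_1$ we then have
$\mathrm{Re}(1+2\lambda_js)\ge s_1/(1+2s_1)$, and $Z$ has no zeros. Thus
Eq.\,(\ref{class}) holds for every $\Omega$ in this strip, with
$\Lambda=(2+1/s_1)^3\kappa_2^\f$. The number of oscillators enters only through
$s_1$ and the variance of the work. The case of Ref.\,\cite{dcp}, where only the
torque varies, is $\lambda_j=0$.

\subsection{The anharmonic oscillator}

We next add a nonlinear restoring torque to the model of Ref.\,\cite{dcp}, and we
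allow $\ell$ coupled angles $\theta\in\mathbb R^\ell$:
\begin{equation}
  I\ddot\theta+\nu\dot\theta+\nabla U(\theta)=M(t)+\eta,\qquad
  U=\tfrac12\theta\cdot C\theta+V(\theta).
  \label{langevin}
\end{equation}
Here $I,\nu>0$, the matrix $C$ is positive definite, and $\eta$ is a white noise
of intensity $2\nu/\beta$. The real function $V$ is assumed to extend
holomorphically, with bounded gradient, to a tube $|\mathrm{Im}\,\theta|<b_0$. An
example is the gravitational term $V\propto\cos\theta$. The torque $M$ is a
non-constant $C^1$ function on $[0,\tau]$ with $M(0)=0$, and
$W=-\int_0^\tau\dot M\cdot\theta\d t$. We keep the mechanical parameters fixed and
let $\beta$ grow, so that the driving energy is much larger than $k_BT$.
Equivalently, at fixed temperature, the amplitude of $M$ and the angular scale of
the anharmonicity grow together.

A realization is specified by $x=(\theta_0,\dot\theta_0,b)$, where
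$b(t)=\int_0^t\eta\d t'$. We denote by $\|x\|$ the supremum norm, and by
$\mathcal H$ the Hilbert space with
\begin{equation}
  (x,x)=\theta_0\cdot C\theta_0+I|\dot\theta_0|^2
  +\frac1{2\nu}\int_0^\tau|\dot b|^2\d t.
\end{equation}
It is compactly embedded in the space of continuous data. Let $X$ be the centered
Gaussian element whose Cameron--Martin space is $\mathcal H$, and let $\mathbb E$
be its expectation. The equilibrium initial condition gives
\begin{equation}
  Z(s)=\frac{Y(s)}{Y(0)},\qquad
  Y(s)=\mathbb E\,e^{-\beta\Phi_s(X/\sqrt\beta)},\qquad
  \Phi_s(x)=V(\theta_0)+sW(x).
\end{equation}
The corresponding action is $S_s(x)=\frac12(x,x)+\Phi_s(x)$. Its minimum is the
optimal path of weak noise theory \cite{engel}. We say that there is no dynamical
phase transition if, for each $s\in[0,1]$, $S_s$ has a single global minimum
$x_s$ in $\mathcal H$, and its Hessian $\mathsf H_s$ at $x_s$ is positive
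definite. We prove the following statement.

\medskip\noindent
\emph{If there is no dynamical phase transition, there are a domain $\Omega$ and
a constant $c_4$ such that, for all large $\beta$, the work distribution belongs
to $\mathcal P(\Omega,c_4\beta)$. Moreover $K''\ge c_5\beta$ on $[0,1]$, with
$c_5>0$.}

\medskip
The proof is a version of the Laplace method for Gaussian measures
\cite{ellis,benarous}, made uniform in complex $s$. Below, $L$ denotes constants
independent of $\beta$.

\paragraph{Analyticity.} By Cauchy's inequality $\nabla U$ is Lipschitz in the
tube $|\mathrm{Im}\,\theta|\le b_0/2$. By Gronwall's lemma, applied to the
integrated form of Eq.\,(\ref{langevin}), the solution with complex data $x$ stays
within $L\|\mathrm{Im}\,x\|$ of the real solution with data $\mathrm{Re}\,x$.
Hence $V(\theta_0)$ and $W(x)$ are holomorphic, with bounded first derivative, in
a tube $\|\mathrm{Im}\,x\|<r_1$. After reducing $r_1$, Cauchy's inequality bounds
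their second and third derivatives as well. In particular $\Phi_s$ grows at most
linearly, and $Y$ is entire.

\paragraph{Shift to the complex optimal path.} Fix $s_0\in[0,1]$. The operator
$\mathsf H_{s_0}$ is the identity plus a compact operator and is positive
definite, so it is invertible. By the implicit function theorem $x_s$ continues
holomorphically to a disc around $s_0$, as a solution of
$(x_s,y)+\Phi_s'(x_s)y=0$ for all $y\in\mathcal H$. The scalar product is extended
bilinearly. For real $\varphi\in\mathcal H$ the Cameron--Martin formula reads
\begin{equation}
  Y(s)=\mathbb E\exp\Bigl[-\beta\Phi_s\bigl(\varphi+X/\sqrt\beta\bigr)
  -\sqrt\beta\,(\varphi,X)-\tfrac\beta2(\varphi,\varphi)\Bigr].
\end{equation}
Take $\varphi=\mathrm{Re}\,x_s+\omega\,\mathrm{Im}\,x_s$, with $s$ so close to
$s_0$ that $\|\mathrm{Im}\,x_s\|<r_1/2$. The right-hand side is holomorphic for
$|\mathrm{Im}\,\omega|<2$ and constant for real $\omega$, so the formula holds at
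$\omega=i$. Using $(x_s,X)=-\Phi_s'(x_s)X$ we obtain
\begin{equation}
  Y(s)=e^{-\beta S_s(x_s)}\,Q(s),\qquad
  Q(s)=\mathbb E\,e^{-\beta R_s(X/\sqrt\beta)},
  \label{shift}
\end{equation}
where $R_s(y)=\Phi_s(x_s+y)-\Phi_s(x_s)-\Phi_s'(x_s)y$. We write $R=R_{s_0}$. For
real $y$ the bounds on the derivatives give
\begin{equation}
  |R(y)|\le L\min(\|y\|,\|y\|^2),\qquad
  |R_s(y)-R(y)|\le L|s-s_0|\,\|y\|^2.
  \label{R}
\end{equation}

\paragraph{A bound independent of $\beta$.} For $y\in\mathcal H$ we have
$\frac12(y,y)+R(y)=S_{s_0}(x_{s_0}+y)-S_{s_0}(x_{s_0})$. This is at least a
positive multiple of $(y,y)$. For small $y$ this follows from the Hessian, and for
large $y$ from Eq.\,(\ref{R}). In between, suppose that it tends to zero along a
sequence with $(y_n,y_n)$ bounded and bounded away from zero. A subsequence has a
weak limit $y$, and $R(y_n)\to R(y)$ by compactness. The uniqueness of the minimum
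forces $y=0$, and then $(y_n,y_n)\to0$, a contradiction. Thus
$-R(y)\le\frac12\gamma_0(y,y)$ on $\mathcal H$, for some $\gamma_0\in(0,1)$.

Fix $\gamma_1\in(\gamma_0,1)$. For $y_1\in\mathcal H$ and any continuous $y_2$,
the bound on $R''$ gives
\begin{equation}
  -R(y_1+y_2)\le-R(y_1)+L\|y_1\|\|y_2\|+L\|y_2\|^2
  \le\tfrac12\gamma_1(y_1,y_1)+L'\|y_2\|^2.
\end{equation}
We split $X=X_1+X_2$, where $X_1$ consists of the initial conditions and of the
polygonal interpolation of $b$ on $k$ equal intervals. Then, for every $\beta$,
\begin{equation}
  e^{-\beta R(X/\sqrt\beta)}\le\Xi:=
  \exp\Bigl[\tfrac12\gamma_1(X_1,X_1)+L'\|X_2\|^2\Bigr].
\end{equation}
The variable $(X_1,X_1)$ is a sum of finitely many squares of standard Gaussians.
The remainder $X_2$ is independent of $X_1$ and is made of Brownian bridges, so
that $\mathrm{Prob}(\|X_2\|>t)\le2\ell k\exp[-kt^2/(\ell\nu\tau)]$. Since $L'$ does
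not depend on $k$, we can choose $1<p<1/\gamma_1$ and then $k$ so large that
$\mathbb E\,\Xi^p<\infty$.

\paragraph{Absence of zeros.} By Jensen's inequality and Eq.\,(\ref{R}),
\begin{equation}
  e^{-L\,\mathbb E\|X\|^2}\le Q(s_0)\le\mathbb E\,\Xi,\qquad
  |Q(s)-Q(s_0)|\le\mathbb E\Bigl[\Xi\bigl(e^{L|s-s_0|\|X\|^2}-1\bigr)\Bigr].
\end{equation}
The last expression does not depend on $\beta$. It tends to zero as $s\to s_0$, by
H\"older's inequality and the Gaussian tail of $\|X\|$. Hence there is a disc
around $s_0$, independent of $\beta$, in which $Q\ne0$ and $\ln Q$ is bounded
uniformly in $\beta$. In a smaller disc, Eq.\,(\ref{shift}) and Cauchy's
inequality give
\begin{equation}
  K''(s)=-\beta\,\frac{\mathrm d^2}{\mathrm ds^2}S_s(x_s)+O(1)
  =\beta\,\bigl(\nabla W,\mathsf H_s^{-1}\nabla W\bigr)+O(1),
\end{equation}
where $\nabla W$ is the gradient in $\mathcal H$ at $x_s$. Finitely many of these
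discs cover $[0,1]$, and their union contains a thin symmetric rectangle $\Omega$.
Finally $\nabla W\ne0$, because any smooth variation of $\theta$ can be produced
by a variation of $x$, and $\dot M$ is not identically zero. This gives the lower
bound on $K''$ and completes the proof.

By Eq.\,(\ref{diss}), $\Lambda=c_4\beta$ is of the order of $\beta\Wd$. By
Eq.\,(\ref{overlap}) the overlap is exponentially small in $\beta\Wd$.
Nevertheless, by Eq.\,(\ref{upper}), $\Delta F$ is obtained within any fixed
fraction of $k_BT$ from
\begin{equation}
  N=\exp\Bigl[O\bigl(\ln^2(\beta\Wd)\bigr)\Bigr]
  \label{Nlangevin}
\end{equation}
realizations.

\subsection{An explicit criterion}

The absence of a transition can be checked on the parameters. Suppose that, on
$\mathbb R^\ell$, the eigenvalues of $\nabla^2U$ lie in $[C_-,C_+]$ with $C_->0$,
and that the norm of $\nabla^3V$ is at most $V_3$. Set
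$M_m=\int_0^\tau|\dot M|\d t$ and $\gamma=(C_+-C_-)/\sqrt{IC_-}$. Then there is no
dynamical phase transition if
\begin{equation}
  \Gamma:=M_mV_3\,e^{\gamma\tau}\sqrt{\frac{\tau}{2\nu C_-^3}}<1.
  \label{criterion}
\end{equation}
To see this, note that a solution of
$I\ddot\phi+\nu\dot\phi+\nabla^2U\,\phi=j(t)$ has an energy
$\mathcal E=C_-|\phi|^2+I|\dot\phi|^2$ which satisfies
$\dot{\mathcal E}\le\gamma\mathcal E+|j|^2/(2\nu)$. Let $[y]^2$ be $(y,y)$ with $C$
replaced by $C_-$. The first variation $\theta_1$ of the path in the direction $y$
then obeys $C_-|\theta_1|^2\le e^{\gamma t}[y]^2$. The second variation $\theta_2$
has zero initial data and the source $j=-\nabla^3V(\theta_1,\theta_1)$, so that
$|\theta_2|\le V_3e^{\gamma\tau}[y]^2\sqrt{\tau/(2\nu C_-^3)}$. Hence the second
variation of $W$ is at most $\Gamma[y]^2$ in modulus, and that of $S_s$ is at least
$(1-\Gamma)[y]^2$ for $s\in[0,1]$. The action is strongly convex, which proves the
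claim.

Eq.\,(\ref{criterion}) holds at any amplitude and any nonlinearity in this family
if the switching is fast enough. It also holds at any given amplitude and duration
if the nonlinearity is weak enough.

\section{Discussion and Conclusions}

\subsection{Limits of the method}

Some assumption such as Eq.\,(\ref{class}) is unavoidable, and a bound on $K''$
along the real axis is not enough. Take a centered Gaussian of variance $\Lambda$,
multiply its pdf by $e^{\psi(w/\Lambda)}$ and normalize, where $\psi$ is a fixed
smooth step from $3$ below $-2/3$ to $0$ above $-1/3$. The curvature of
$\ln\mathrm P_\f$ changes by a relative amount $O(1/\Lambda)$, so $K''$ remains of
order $\Lambda$ for real $s$. The forward and backward laws change by
$O(e^{-\Lambda/18})$ in total variation, whereas $f$ changes by $3+o(1)$. Any
estimator then needs exponentially many realizations. For the same reason a
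zero-free domain cannot be certified from a small sample: it must come from physical
knowledge of the system. A domain smaller than the true one is always allowed, at
the price of a larger $\rho$. Processes in which two distinct families of paths
compete, as may happen in two-state unfolding, are not covered by section 5.2.

The cancellation of the noise requires an additive error with the same law in both
directions. For a linear ramp this is the case of a stationary, sign-symmetric
readout noise independent of the motion. For a harmonic oscillator driven by the
torque, it is also the case of such a noise acting as an external torque. An
external torque noise on an anharmonic oscillator is not additive.

Finally, Eq.\,(\ref{main}) is an asymptotic worst-case statement for a given
protocol. A particular system, a Gaussian one for instance, may need far fewer
realizations. We have not optimized the constant in Eq.\,(\ref{error}), and we
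report no numerical or experimental test. When the pdfs do overlap, Bennett's
estimator remains the natural choice.

\subsection{Summary and discussion of the results}

The Gaussian estimate of $\Delta F$ proposed in Ref.\,\cite{dcp} is the first term
of the exact series (\ref{fm}), which applies to non-Gaussian work fluctuations and
is equally insensitive to additive noise. Its truncation obeys the finite-sample
bound (\ref{error}). For the oscillators of section 5.2 it replaces a number of
realizations exponential in the dissipated work by Eq.\,(\ref{Nlangevin}), although
in this regime the samples almost never reach the crossing point of the two pdfs.

Eq.\,(\ref{main}) shows that this cost cannot be reduced further over the zero-free
class: it is quasi-polynomial, but not polynomial. Within this class the statistics
needed to measure a free energy is governed by the size of the zero-free domain,
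through the single number $\rho$, rather than by the overlap of the work
distributions.

\begin{thebibliography}{99}
\bibitem{jarzynski} C. Jarzynski, Phys. Rev. Lett. \textbf{78}, 2690 (1997).
\bibitem{crooks} G. E. Crooks, Phys. Rev. E \textbf{60}, 2721 (1999).
\bibitem{dcp} F. Douarche, S. Ciliberto and A. Petrosyan, \emph{Estimate of the
free energy difference in mechanical systems from work fluctuations: experiments
and models}, arXiv:cond-mat/0504465 (2005).
\bibitem{rare} C. Jarzynski, Phys. Rev. E \textbf{73}, 046105 (2006).
\bibitem{chatterjee} S. Chatterjee and P. Diaconis, Ann. Appl. Probab.
\textbf{28}, 1099 (2018).
\bibitem{palassini} M. Palassini and F. Ritort, Phys. Rev. Lett. \textbf{107},
060601 (2011).
\bibitem{block} A. Block and A. Shetty, arXiv:2602.23535 (2026).
\bibitem{bennett} C. H. Bennett, J. Comput. Phys. \textbf{22}, 245 (1976).
\bibitem{shirts} M. R. Shirts, E. Bair, G. Hooker and V. S. Pande, Phys. Rev.
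Lett. \textbf{91}, 140601 (2003).
\bibitem{micaletto} G. Micaletto, arXiv:2610.17403 (2026).
\bibitem{manikandan} S. K. Manikandan and G. Volpe, arXiv:2608.23394 (2026).
\bibitem{hummerszabo} G. Hummer and A. Szabo, J. Chem. Phys. \textbf{105}, 2004
(1996).
\bibitem{hummer} G. Hummer, J. Chem. Phys. \textbf{114}, 7330 (2001).
\bibitem{endres} M. G. Endres, D. B. Kaplan, J.-W. Lee and A. N. Nicholson,
arXiv:1106.5725 (2011).
\bibitem{zinn} J. C. Le Guillou and J. Zinn-Justin, Phys. Rev. Lett. \textbf{39},
95 (1977).
\bibitem{barvinok} A. Barvinok, \emph{Combinatorics and Complexity of Partition
Functions} (Springer, 2016).
\bibitem{demanet} L. Demanet and A. Townsend, arXiv:1605.09601 (2016).
\bibitem{tsybakov} A. B. Tsybakov, \emph{Introduction to Nonparametric
Estimation} (Springer, 2009).
\bibitem{maragakis} P. Maragakis, F. Ritort, C. Bustamante, M. Karplus and
G. E. Crooks, J. Chem. Phys. \textbf{129}, 024102 (2008).
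\bibitem{garcia} R. Garc\'ia-Garc\'ia, S. Lahiri and D. Lacoste, arXiv:1512.07481
(2015).
\bibitem{engel} A. Engel, arXiv:0807.4079 (2008); D. Nickelsen and A. Engel,
arXiv:1102.4505 (2011).
\bibitem{ellis} R. S. Ellis and J. S. Rosen, Ann. Probab. \textbf{10}, 47 (1982).
\bibitem{benarous} G. Ben Arous, Stochastics \textbf{25}, 125 (1988).
\end{thebibliography}

\end{document}
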